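\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Variational Analysis of KPP Minimal Front Speeds in Cellular Flows from Slow to Fast Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variational principle for Kolmogorov-Petrovsky-Piskunov (KPP) fronts is used to find the minimal speed in the cellular flow of large amplitude $A$, when the reaction rate $r$ may depend on $A$. The leading order of the speed, with its constant, is obtained for every $r=o(A^2)$. For $r\ll A/\log A$, the speed is the square root of the effective diffusivity times a function of $r$ that grows like $r^{3/4}(\log r)^{-1/4}$. For $r$ of order $A/\log A$, it is determined by the principal eigenvalue of an integral operator on the line. For larger $r$, it is asymptotic to $\pi A/\log(A^2/r)$. These laws prove the large P\'eclet number picture that Tzella and Vanneste derived by matched asymptotics. Together with an elementary bound, they give the order of the speed uniformly in the reaction rate.
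\end{abstract}

\section{Introduction}

Cellular flow is the basic example in which closed streamlines accelerate a reaction front. The front advances through thin layers along the cell boundaries, so its speed depends on how the reaction time compares with the time scales of these layers. Audoly, Berestycki and Pomeau \cite{ABP} predicted that the speed grows like the $1/4$ power of the flow amplitude. Abel et al.\ \cite{ACVV} proposed that the exponent becomes $3/4$ for fast reactions, while thin front models suggest linear growth with a logarithmic loss \cite{CTVV}. Building on \cite{HV}, Tzella and Vanneste \cite{TV} treated all these cases by matched asymptotics, and found three regimes with three different cell problems.

Rigorous work has covered the two ends of this picture. After the lower bound with exponent $1/5$ in \cite{KR}, the $1/4$ law was proved for a fixed reaction in \cite{NR}; see \cite{RZ,Z2} for general planar flows and other reactions. The constants in those two-sided bounds depend on the reaction rate. At the other end, the thin front limit gives a Hamilton-Jacobi equation \cite{MS}, whose speed has the logarithmic loss \cite{XY}. For a passive tracer the intermediate time scales are described by the weak limit theorem of \cite{HIKNP}, but front speeds depend on exponential moments. To our knowledge, the speed has remained an open problem for the reaction rates between the two ends.

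We solve this problem for the standard cellular flow. The equation is
\begin{equation}
u_t=\Delta u+A\,v\cdot\nabla u+r\,u(1-u),\qquad (x,y)\in\mathbb R^2, \label{model}
\end{equation}
where $\psi=\sin x\sin y$ and $v=\nabla^\perp\psi=(-\sin x\cos y,\ \cos x\sin y)$. Here $A$ is the P\'eclet number and $r/A$ is the Damk\"ohler number. Put $L=\Delta+Av\cdot\nabla$. For $\lambda\ge0$ there is a unique number $\mu=\mu(\lambda)$, and a function $\Phi>0$ unique up to a factor, such that
\begin{equation}
L\Phi=\mu\Phi,\qquad e^{-\lambda x}\Phi\ \text{ is $2\pi$-periodic in $x$ and $y$}. \label{eig}
\end{equation}
The function $\mu$ is convex, $\mu(0)=0$, and the minimal front speed along the $x$ axis is \cite{BH,BHN1}
\begin{equation}
c^*=c^*(A,r)=\inf_{\lambda>0}\frac{r+\mu(\lambda)}{\lambda}. \label{var}
\end{equation}
Any other KPP reaction with slope $r$ at zero has the same speed.

Let $D=D(A)$, of order $A^{1/2}$, be the effective diffusivity. We prove that as $A\to\infty$,
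\[
c^*\sim\begin{cases}
2\sqrt{Dr}, & r\ll1,\\[2pt]
2\pi\,3^{-3/4}\sqrt D\;r^{3/4}(\log r)^{-1/4}, & 1\ll r\ll A/\log A,\\[2pt]
\pi A/\log(A^2/r), & C_0A/\log A\le r\ll A^2,
\end{cases}
\]
with an absolute constant $C_0$. We also identify the limits in the two crossovers, where $r$ is of order $1$ or of order $A/\log A$.

The approach comes from Nolen and Xin's work on random shears \cite{NX}. They restrict $\lambda$ by convexity, and then trap $\mu$ between an integral bound and a pointwise bound. Their test functions are built from the corrector, and the outcome is a quadratic law whose coefficient is the energy of the corrector. Here the operator is far from self-adjoint and the flow is not small. A quadratic law survives nevertheless, if $\mu$ is replaced by the energy $N(\mu)$ needed to fill one cell. The use of first integrals as weights in the integral bound is taken from \cite{BHN2,Z1}. The limiting cell problems are those found formally in \cite{HV,TV}.

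Section 2 proves the quadratic law and the speed formula for slow reactions. Section 3 treats fast reactions and the crossover, and compares the results with earlier predictions. Section 4 contains concluding remarks.

\section{Speed Asymptotics for Slow Reaction}

Throughout, $A\ge4$, $\delta=A^{-1/2}$ and $Q=(0,\pi)^2$. The right side of $Q$ is denoted by $\Sigma$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

Let $L^*=\Delta-Av\cdot\nabla$, and let the periodic corrector $\chi$ solve $L^*(x+\chi)=0$. The effective diffusivity $D$ is the mean of $|\nabla(x+\chi)|^2$. (The sign of $v$ is immaterial, since a shift by $\pi$ reverses it.) We use the known fact \cite{FP,Ko} that
\begin{equation}
D/\sqrt A\to\nu\in(0,\infty)\qquad\text{as }A\to\infty. \label{D}
\end{equation}
For $m\ge0$ define
\begin{equation}
N(m)=\min\Big\{\int_Q|\nabla g|^2+mg^2:\ g\in H^1(Q),\ v\cdot\nabla g=0,\ g=1\text{ on }\partial Q\Big\}. \label{N}
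\end{equation}
The admissible $g$ are functions of $\psi$, and the minimizer takes values in $[0,1]$. The function $N$ is independent of $A$. It is concave and increasing, and $N(m)\le\pi^2m$.

\begin{prop}[Quadratic Law]\label{quad}
If $A\to\infty$ and $\lambda\to0$, at any relative rate, then
\[ N(\mu(\lambda))\sim\pi^2D\lambda^2. \]
\end{prop}

Two descriptions of $\mu$ will be used. By the maximum principle,
\begin{equation}
\mu\le\sup\,(L\Psi/\Psi) \label{minmax}
\end{equation}
for every smooth $\Psi>0$ with $e^{-\lambda x}\Psi$ periodic. Also, the logarithm $w$ of any positive solution of $L\Phi=\mu\Phi$ satisfies
\begin{equation}
\Delta w+|\nabla w|^2+Av\cdot\nabla w=\mu. \label{log}
\end{equation}
Taking $\Psi=e^{\lambda x}$ in (\ref{minmax}), and averaging (\ref{log}) over a period, we get $\lambda^2\le\mu\le\lambda^2+A\lambda$. Hence
\begin{equation}
2\sqrt r\le c^*\le2\sqrt r+A. \label{elem}
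\end{equation}

\begin{lem}\label{range}
Let $I(\lambda_0)=\inf_{0<\lambda\le\lambda_0}(r+\mu(\lambda))/\lambda$. Then
\[ \frac{\mu(\lambda_0)}{r+\mu(\lambda_0)}\,I(\lambda_0)\le c^*\le I(\lambda_0). \]
\end{lem}

\pf{Proof} By convexity, $(r+\mu(\lambda))/\lambda\ge\mu(\lambda_0)/\lambda_0$ for $\lambda\ge\lambda_0$. Moreover $I(\lambda_0)\le(r+\mu(\lambda_0))/\lambda_0$. \qed

\begin{lem}\label{upper}
For $0<\varepsilon\le1/4$, let
\[ k=\pi\Big(\int_0^\pi\frac{dx}{\sqrt{\sin^2x+\varepsilon}}\Big)^{-1}=\frac{\pi}{\log(1/\varepsilon)+O(1)}. \]
Then $\mu\le k\lambda\,(A+(1+k\lambda)/\varepsilon)$. In particular, $\mu\le C_M\lambda A/\log A$ for $\lambda\le M$.
\end{lem}

\pf{Proof} Let $S'(x)=k(\sin^2x+\varepsilon)^{-1/2}$, so that $S-x$ is periodic. We have $|v_1S'|\le k$, $|S''|\le k/\varepsilon$ and $S'^2\le k^2/\varepsilon$. Apply (\ref{minmax}) to $e^{\lambda S}$. For the last claim take $\varepsilon=1/A$. \qed

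We now reduce (\ref{eig}) to one cell. The operator $L$ commutes with reflections in the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$, and with quarter turns about the center of $Q$. Write $\check\phi(x,y)=\phi(\pi-x,\pi-y)$. Uniqueness in (\ref{eig}) implies that $\Phi$ is even about each line $y\in\pi\mathbb Z$, and that
\begin{equation}
\Phi(x+\pi,\pi-y)=e^{\pi\lambda}\Phi(x,y). \label{glide}
\end{equation}
Put $\phi_\pm=(\Phi\pm\check\Phi)/2$ and $\tau=\tanh(\pi\lambda/2)$. Both functions solve $L\phi=\mu\phi$ and have zero normal derivative on the top and bottom of $Q$. By (\ref{glide}),
\begin{equation}
\phi_-=\tau\phi_+,\qquad\partial_x\phi_+=\tau\,\partial_x\phi_-\qquad\text{on }\Sigma. \label{bc}
\end{equation}
We normalize $\Phi$ so that $\max_{\overline Q}\phi_+=1$, and set
\[ E=\int_Q|\nabla\phi_+|^2+\mu\phi_+^2. \]

Choose $\chi$ odd in $x$, and let $T=\frac2\pi(x+\chi)-1$. Then $L^*T=0$, $T=1$ on $\Sigma$, $\check T=-T$, and $T_y=0$ on the top and bottom of $Q$. Also $|T|\le1$ in $Q$, and
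\begin{equation}
\int_Q|\nabla T|^2=2\int_\Sigma T_x=4D,\qquad 0\le T_x\le C\sqrt A\ \text{ on }\Sigma. \label{T}
\end{equation}
For the last bound, note that $B(x)=\int_0^{\pi-x}e^{-As^2/2}ds$ satisfies $L^*B\le0$ in $Q$, because $|v_1|\le\pi-x$. Thus $1-T\le2B/B(0)$.

\begin{lem}\label{cell}
Let $\lambda>0$.

(a) $|\phi_-|\le\tau\phi_+$ in $Q$.

(b) $\int_Q|\nabla\phi_-|^2+\mu\phi_-^2=E$, and
\[ E\le2\sinh^2(\pi\lambda/2)\int_\Sigma\phi_+T_x\le4D\sinh^2(\pi\lambda/2). \]

(c) On every curve in $\overline Q$ from the bottom to the top, $\max\phi_+\ge e^{-\pi\lambda}$.
\end{lem}

\pf{Proof} The ratio $\zeta=\phi_-/\phi_+$ solves an elliptic equation without zeroth order term. It is periodic in $y$ and equals $\pm\tau$ on the vertical sides. This gives (a), and also $\zeta_x\ge0$ on $\Sigma$. By (\ref{bc}), $(1-\tau^2)\partial_x\phi_-=\zeta_x\phi_+\ge0$ there.

Let $X=2\int_\Sigma\partial_x\phi_-$. Integration by parts and (\ref{bc}) show that both energies in (b) equal $2\tau\int_\Sigma\phi_+\partial_x\phi_-$, which is at most $\tau X$. They also give $\mu\int_Q\phi_+=\tau X$. Green's formula for $\phi_-$ and $T$ reads
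\[ X=2\tau\int_\Sigma\phi_+T_x+\mu\int_QT\phi_-\le2\tau\int_\Sigma\phi_+T_x+\tau^2X. \]
Since $\tau^2/(1-\tau^2)=\sinh^2(\pi\lambda/2)$, (b) follows.

As $\mu>0$, neither $\Phi$ nor $\phi_+$ has a local maximum in the plane. So $\phi_+$ attains the value $1$ on the vertical sides, and $\max_{x=0}\Phi=1-\tau$. Since $\Phi\to0$ as $x\to-\infty$, the maximum of $\Phi$ on the curve is at least $1-\tau$. Finally, $\phi_+\ge\Phi/(1+\tau)$ in $Q$, and $(1-\tau)/(1+\tau)=e^{-\pi\lambda}$. \qed

The next lemma takes the place of the Rayleigh quotient.

\begin{lem}\label{lower}
With $\ell=\log\cosh\pi\lambda$, we have $N(\mu)\ge2\ell D\,\big(1-\sqrt{N(\mu)/D}\,\big)$.
\end{lem}

\pf{Proof} Let $w=\log(\Phi(x,y)+\Phi(-x,y))$. It solves (\ref{log}), and $\partial_nw=0$ on $\partial Q\setminus\Sigma$. By (\ref{glide}), $w-\check w=\ell$ on $\Sigma$. The argument for Lemma \ref{cell}(a) gives $|w-\check w|\le\ell$ in $Q$.

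Let $g$ be the minimizer for $N(\mu)$, and let $\omega=(1-T)/2$. Then $\omega\ge0$ in $Q$ and $\omega=0$ on $\Sigma$. Multiply (\ref{log}) by $\omega g^2$ and integrate over $Q$. Using also the equation $L^*\omega=0$ tested against $g^2w$, we obtain
\[
\mu\int\omega g^2=\int\omega\big(g^2|\nabla w|^2-2g\nabla g\cdot\nabla w\big)-\int_{\partial Q}w\,\partial_n\omega+\int w\,\nabla\omega\cdot\nabla g^2.
\]
The first term on the right is at least $-\int\omega|\nabla g|^2$. The second equals $\frac12\int_\Sigma(w-\check w)T_x=\ell D$. Since $\check g=g$ and $\check T=-T$, the third equals $-\frac14\int(w-\check w)\nabla T\cdot\nabla g^2$. By (\ref{T}), its modulus is at most $\ell\sqrt{DN(\mu)}$. The same symmetries give $\int\omega(|\nabla g|^2+\mu g^2)=N(\mu)/2$. \qed

For the opposite bound we need coordinates adapted to the flow. Let $p=\cos x$, $q=\cos y$ and $\rho=p^2+q^2$. Let $\theta$ be the polar angle of $(p,q)$, and $h=\psi$. Then $\nabla\theta=-v/\rho$, so $(h,\theta)$ are orthogonal coordinates on $Q$ minus its center. With $J=\rho/|\nabla\psi|^2$,
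\[ dx\,dy=J\,dh\,d\theta,\qquad|\nabla\phi|^2J=\rho\phi_h^2+\rho^{-1}\phi_\theta^2, \]
and the equation $L\phi=\mu\phi$ becomes
\begin{equation}
(\rho\phi_h)_h+(\rho^{-1}\phi_\theta)_\theta-A\phi_\theta=\mu J\phi. \label{coord}
\end{equation}
We have $|\nabla\psi|^2=\sin^2x+\sin^2y-2\psi^2$. For $h\le1/2$ it follows that $3/4\le\rho\le2$, $hJ\le2$ and $\sin^2x+\sin^2y\le2|\nabla\psi|^2$. From $\Delta\psi=-2\psi$ we get $\rho_h=-2hJ$. Hence $a(h)=\int\rho\,d\theta$ decreases from $a(0)=8$. Since $v_1^2=\sin^2x-h^2$, the period of the streamline $\psi=h$ is
\begin{equation}
b(h)=\int J\,d\theta=4\log(1/h)+O(1). \label{period}
\end{equation}

The following lemma shows that a solution of small energy is close to its maximum on most of $\partial Q$. The first half of its proof is a Poincar\'e inequality of kinetic type, in the spirit of \cite{AAMN}.

\begin{lem}\label{mean}
If $\mu\log A\le MA$, then
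\[ \frac18\int_{\partial Q}\phi_+|\nabla\psi|\ge e^{-\pi\lambda}-C_M\sqrt{\delta E}. \]
\end{lem}

\pf{Proof} Write $\phi=\phi_+$ and $\bar\phi(h)=a(h)^{-1}\int\rho\phi\,d\theta$. The left side above is $\bar\phi(0)$. Divide $(0,1/2)$ into intervals $I_j$ with lengths between $\delta/2$ and $\delta$. Let $E_j$ be the part of $E$ coming from $\{\psi\in I_j\}$. Take $\eta_j\in C_c^\infty(I_j)$ with $\int\eta_j=1$, $0\le\eta_j\le C/\delta$ and $|\eta_j'|\le C/\delta^2$. Put $m_j(\theta)=\int\phi\eta_j\,dh$. By (\ref{coord}),
\[
\frac{d}{d\theta}\Big(Am_j-\int\rho^{-1}\phi_\theta\eta_j\,dh\Big)=-\int\rho\phi_h\eta_j'\,dh-\mu\int J\phi\eta_j\,dh.
\]
By (\ref{period}), the area of $\{\psi\in I_j\}$ is at most $C\delta\log A$. So the right side has $L^1(d\theta)$ norm at most
\[ C\big(\delta^{-3/2}+\delta^{-1}\sqrt{\mu\delta\log A}\,\big)\sqrt{E_j}\le C_M\delta^{-3/2}\sqrt{E_j}. \]
The integral on the left has $L^2(d\theta)$ norm at most $C\delta^{-1/2}\sqrt{E_j}$. Therefore $m_j$ is within $C_M\sqrt{\delta E_j}$ of a constant in $L^2(d\theta)$. Also $\sup_{I_j}|\phi-m_j|^2\le\delta\int_{I_j}\phi_h^2\,dh$. It follows that
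\[ \int\sup_{h\in I_j}|\phi-\bar\phi|^2\,d\theta\le C_M\delta E_j. \]
Summing over $j$ gives
\begin{equation}
\int\sup_{h<1/2}|\phi-\bar\phi|^2\,d\theta\le C_M\delta E,\qquad
\int_0^{1/2}\!\!\int|\phi-\bar\phi|^2\,d\theta\,dh\le C_M\delta^2E. \label{poinc}
\end{equation}

Let $\epsilon=\sqrt{\delta E}$. By the first inequality there is $\theta_1\in(\pi/4,3\pi/4)$ such that $|\phi-\bar\phi|\le C_M\epsilon$ on the ray $\{\theta=\theta_1,\ h<1/2\}$. This ray starts on the bottom of $Q$. Since $\check\phi=\phi$, the same bound holds on the opposite ray, which starts on the top. Next,
\[ \sup_\theta|\phi-\bar\phi|^2\le2\|\phi-\bar\phi\|_{L^2(d\theta)}\|\phi_\theta\|_{L^2(d\theta)}. \]
Integrating in $h$ and using the second inequality in (\ref{poinc}), we find a streamline $h=h_1\in(0,1/2)$ on which $|\phi-\bar\phi|\le C_M\epsilon$. The two rays and this streamline contain a curve from the bottom to the top. By Lemma \ref{cell}(c), $\bar\phi(h_*)\ge e^{-\pi\lambda}-C_M\epsilon$ for some $h_*\le h_1$.

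Finally, $\int\rho\phi_h\,d\theta=-\mu\int_{\{\psi>h\}}\phi\le0$. Hence
\[ a\bar\phi'\le-2\int hJ(\phi-\bar\phi)\,d\theta\le4\int|\phi-\bar\phi|\,d\theta. \]
By (\ref{poinc}), $\bar\phi(0)\ge\bar\phi(h_*)-C_M\epsilon$. \qed

The logarithms in the speed come from the time spent near the corners of $Q$. To measure it we use a second corrector. For $m\ge2$ let
\begin{gather*}
P(p)=\int_0^p\frac{ds}{1-s^2+1/m},\qquad U_m=qP(p)-pP(q),\\
V_m=(1-q^2)\,pP(p)+(1-p^2)\,qP(q)\ge0.
\end{gather*}
Since $v\cdot\nabla p=(1-p^2)q$ and $v\cdot\nabla q=-(1-q^2)p$, we have
\begin{equation}
v\cdot\nabla U_m\le2-V_m,\qquad|U_m|\le C\log m,\qquad|\Delta U_m|\le Cm. \label{U}
\end{equation}
Also $\partial_nU_m=0$ on $\partial Q$. Within distance $m^{-1/2}$ of the vertical sides,
\begin{equation}
pP(p)=\big(\tfrac12+o(1)\big)\log m\qquad\text{as }m\to\infty. \label{Plog}
\end{equation}

\begin{lem}\label{corner}
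(a) If $m\to\infty$, $0\le g_m\le1$ and $g_m\to1$ in $L^1(\partial Q)$, then
\[ \int_Q|\nabla g_m|^2+\tfrac m2V_mg_m^2\ge(4-o(1))\sqrt{m\log m}. \]

(b) $N(m)\sim\pi^2m$ as $m\to0$, and $N(m)\sim4\sqrt{m\log m}$ as $m\to\infty$.

(c) If $\mu\ge2$, then
\[ (1-\tau^2)\,\mu\int_QV_\mu\phi_+^2\le2\mu\int_Q\phi_+^2+C\,\frac{\mu\log\mu}{A}\,E. \]
\end{lem}

\pf{Proof} (a) In one dimension, $\int_0^lg'^2+\kappa^2g^2\ge\kappa\tanh(\kappa l)\,g(0)^2$. Apply this on horizontal segments of length $l=m^{-1/2}$ that start on a vertical side, using $(\partial_xg_m)^2$ and the first term of $V_m$. By (\ref{Plog}) we may take $\kappa=(\frac12-o(1))\sqrt{m\log m}\,\sin y$, and then $\kappa l\to\infty$. Each vertical side contributes $(1-o(1))\sqrt{m\log m}$. The horizontal sides contribute the same, through $(\partial_yg_m)^2$ and the second term of $V_m$.

(b) Let $g$ be the minimizer. As $m\to0$, Poincar\'e's inequality gives $g\to1$ in $L^2$, which proves the first claim. Since $\int g^2v\cdot\nabla U_m=0$, (\ref{U}) gives $\int V_mg^2\le2\int g^2$. So (a) is the lower bound in the second claim. For the upper bound, test (\ref{N}) with $e^{-\kappa\psi}$, where $\kappa=\frac12\sqrt{m\log m}$. By (\ref{period}),
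\[ N(m)\le\int_0^1(\kappa^2a+mb)e^{-2\kappa h}dh\le4\kappa+\frac{2m}{\kappa}(\log\kappa+C)\sim4\sqrt{m\log m}. \]

(c) Let $\Pi=\phi_+^2-\phi_-^2$, so that $(1-\tau^2)\phi_+^2\le\Pi\le\phi_+^2$. By (\ref{bc}), $\partial_n\Pi=0$ on $\partial Q$. Moreover $L\Pi=2(\mu\Pi+|\nabla\phi_+|^2-|\nabla\phi_-|^2)$, so $\|L\Pi\|_{L^1(Q)}\le4E$. Testing against $U_\mu$ gives
\[ A\,\Big|\int\Pi\,v\cdot\nabla U_\mu\Big|=\Big|\int\Pi\,\Delta U_\mu-\int U_\mu L\Pi\Big|\le CE\log\mu. \]
Now use the first inequality in (\ref{U}). \qed

\pf{Proof of Proposition \ref{quad}} Since $2\ell\sim\pi^2\lambda^2$, Lemma \ref{lower} gives $N(\mu)\ge(1-o(1))\pi^2D\lambda^2$. By Lemma \ref{cell}(b), $E\le(1+o(1))\pi^2D\lambda^2$. It remains to show that
\begin{equation}
E\ge(1-o(1))N(\mu). \label{EN}
\end{equation}
We have $\mu\log A/A\to0$ by Lemma \ref{upper}, and $\delta E\to0$ by (\ref{D}). As $0\le\phi_+\le1$, Lemma \ref{mean} implies that $\phi_+\to1$ in $L^1(\partial Q)$. Passing to a subsequence, assume that $\mu\to m\in[0,\infty]$.

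If $m=\infty$, Lemma \ref{corner}(c) gives
\[ (1+o(1))E\ge\int|\nabla\phi_+|^2+\tfrac\mu2V_\mu\phi_+^2. \]
Then (\ref{EN}) follows from parts (a) and (b) of that lemma.

If $m<\infty$, we may suppose that $E\le N(\mu)\le\pi^2\mu$. Along a subsequence, $\phi_+$ converges weakly in $H^1(Q)$ to a function $g$ with trace $1$. Dividing $L\phi_+=\mu\phi_+$ by $A$ shows that $v\cdot\nabla g=0$. If $m>0$, then (\ref{EN}) follows by lower semicontinuity. If $m=0$, then $g=1$, and $E\ge\mu\int\phi_+^2\sim\pi^2\mu\ge N(\mu)$. \qed

\begin{theo}[Slow Reaction]\label{slow}
If $A\to\infty$ and $r\log A/A\to0$, then
\[ c^*\sim\sqrt D\;\mathcal C_1(r),\qquad\mathcal C_1(r)=\pi\inf_{m>0}\frac{r+m}{\sqrt{N(m)}}. \]
\end{theo}

\pf{Proof} The functions $(r+m)/\sqrt m$ and $m/N(m)$ are nondecreasing for $m\ge r$. So the infimum in $\mathcal C_1$ may be taken over $m\le r$. Fix $K\ge1$ and define $\lambda_0$ by $\mu(\lambda_0)=Kr$. By Lemma \ref{corner}(b) and (\ref{D}), $N(Kr)=o(D)$. Hence $\lambda_0\to0$ by Lemma \ref{lower}. Proposition \ref{quad} then holds uniformly for $0<\lambda\le\lambda_0$. The substitution $m=\mu(\lambda)$ gives $I(\lambda_0)\sim\sqrt D\,\mathcal C_1(r)$. Apply Lemma \ref{range} and let $K\to\infty$. \qed

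\begin{cor}[Explicit Speed Formulas]\label{expl}
In Theorem \ref{slow}, $c^*\sim2\sqrt{Dr}$ if $r\to0$. If $r\to\infty$, then
\[ c^*\sim\frac{2\pi}{3^{3/4}}\,\sqrt\nu\;A^{1/4}\,r^{3/4}\,(\log r)^{-1/4}. \]
\end{cor}

\pf{Proof} Use Lemma \ref{corner}(b). As $r\to0$, the minimum is at $m\sim r$. As $r\to\infty$, the range $m\le\epsilon r$ does not compete when $\epsilon$ is small, since there the quotient is at least $r/\sqrt{N(\epsilon r)}$. For $m=\xi r$ with $\epsilon\le\xi\le1$, the quotient is asymptotic to $\frac12r^{3/4}(\log r)^{-1/4}(1+\xi)\xi^{-1/4}$. This is least at $\xi=1/3$. \qed

\section{Speed Asymptotics for Fast Reaction}

\subsection{Almost Linear Growth}

\begin{theo}[Fast Reaction]\label{fast}
There is an absolute constant $C_0$ such that, if $A\to\infty$, $r\ge C_0A/\log A$ and $r/A^2\to0$, then
\[ c^*\sim\frac{\pi A}{\log(A^2/r)}. \]
\end{theo}

\pf{Proof} Let $\Lambda=\log(A^2/r)$, so that $\Lambda\to\infty$. For the upper bound take $\lambda=\Lambda^2r/A$, which is at least $1$ for large $A$. In Lemma \ref{upper} take $\varepsilon=\Lambda\lambda/A=\Lambda^3e^{-\Lambda}$. Then $k\sim\pi/\Lambda$, and
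\[ c^*\le\frac{A}{\Lambda^2}+kA\Big(1+\frac2\Lambda\Big)\sim\frac{\pi A}{\Lambda}. \]

For the lower bound we use a weight supported in an open channel of a nearby cat's-eye flow \cite{CS}. For $0<\sigma\le1/2$ put
\[ \tilde\psi=\psi+\sigma\cos x\cos y=\tfrac{1+\sigma}2\cos\eta-\tfrac{1-\sigma}2\cos\xi,\qquad\xi=x+y,\quad\eta=x-y. \]
Let $\tilde v=\nabla^\perp\tilde\psi$, and note that $|\tilde v-v|=\sigma|v|$. On the period torus consider the channel $\{|\tilde\psi|<\sigma/2,\ \sin\eta<0\}$. Each level $\tilde\psi=h$ in it is a closed graph over $\xi\in[0,4\pi]$. Along this graph, the flow of $\tilde v$ satisfies $\dot\xi=-(1+\sigma)\sin\eta>0$, and
\[ \dot\xi^2=(1+\sigma)^2-\big(2h+(1-\sigma)\cos\xi\big)^2\ge(1-\sigma)^2(\sin^2\xi+\sigma). \]
So $|d\eta/d\xi|\le1$, and the orbit has bounded length. In one period $x$ increases by $2\pi$, and the period is at most $4\log(1/\sigma)+C$.

Fix $G\in C_c^\infty(-\frac12,\frac12)$ with $\int G^2=1$. Let $g=G(\tilde\psi/\sigma)$ in the channel and $g=0$ elsewhere. By the coarea formula,
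\begin{gather*}
\int g^2\le\sigma\big(4\log(1/\sigma)+C\big),\qquad\int g^2\tilde v_1=2\pi\sigma,\\
\int|\nabla g|^2\le C/\sigma,\qquad\int g^2|\tilde v-v|^2\le C\sigma^3.
\end{gather*}
Multiply (\ref{log}), with $w=\log\Phi$, by $g^2$ and integrate over the torus. The field $g^2\tilde v$ is divergence free and $w-\lambda x$ is periodic. Completing the square in $g\nabla w$ therefore gives
\[ \mu\int g^2\ge A\lambda\int g^2\tilde v_1-\int\Big|\nabla g+\frac A2\,g\,(\tilde v-v)\Big|^2. \]
Since $\mu>0$, we conclude, with $\varepsilon=\sigma^2$, that
\begin{equation}
\mu(\lambda)\ge\frac{\pi A\lambda-C(\varepsilon^{-1}+A^2\varepsilon)}{\log(1/\varepsilon)+C}\qquad\text{for all }\lambda>0. \label{cat}
\end{equation}
Choose $\varepsilon=\max(A,r)/A^2$. Then $\log(1/\varepsilon)=\min(\log A,\Lambda)\sim\Lambda$, and $\varepsilon^{-1}+A^2\varepsilon\le2\max(A,r)$. If $C_0\ge2C$, the negative term in (\ref{cat}) is at most $r$ in modulus for large $A$. By (\ref{var}), $c^*\ge\pi A/(\log(1/\varepsilon)+C)$. \qed

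\subsection{The Crossover}

When $r$ is of order $A/\log A$, the reaction time is comparable to the time needed to pass one corner. To describe the limit, let $\kappa(H)=(8\pi)^{-1/2}e^{-H^2/8}$. Define bounded operators on $L^2(\mathbb R)$ by $\mathcal Kf=\kappa*f$ and
\[ \mathcal J_\lambda f(H)=e^{\pi\lambda\sgn H}\int_0^\infty\big[\kappa(|H|-s)+\kappa(|H|+s)\big]\,f(-s\sgn H)\,ds. \]
They represent the passage along a vertical edge and along a horizontal edge, respectively.

\begin{prop}\label{cross}
For each $\lambda>0$ there is exactly one real number $\Gamma=\Gamma(\lambda)$ for which
\begin{equation}
\mathcal K\mathcal J_\lambda f=e^{\Gamma}f \label{limit}
\end{equation}
has a nonzero solution $f\ge0$ in $L^2(\mathbb R)$. This number is positive, and $\mu(\lambda)\log A/A\to\Gamma(\lambda)$ as $A\to\infty$.
\end{prop}

\pf{Proof} {\it Uniqueness.} Any such $f$ is strictly positive. Let $Rf(H)=f(-H)$. Then $\mathcal J_\lambda^*=R\mathcal J_\lambda R$, and $R$ commutes with $\mathcal K=\mathcal K^*$. So $R\mathcal J_\lambda f$ is a positive eigenfunction of the adjoint of $\mathcal K\mathcal J_\lambda$, with the same eigenvalue. Pairing it with a second positive eigenfunction shows that the two eigenvalues agree.

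\smallskip
{\it Compactness.} By Lemma \ref{upper}, $\mu\log A/A$ is bounded. By Lemma \ref{lower}, $N(\mu)\ge c\sqrt A$ with $c=c(\lambda)>0$. Hence $\mu\log A/A$ is bounded below, by Lemma \ref{corner}(b). Take any sequence along which it tends to some $\gamma\in(0,\infty)$. It suffices to find a nonzero solution $f\ge0$ of (\ref{limit}) in $L^2$ with $\Gamma=\gamma$.

Let $F_A(H,\theta)$ be the value of $\Phi$ at the point of $Q$ with coordinates $(\delta H,\theta)$. By Lemma \ref{cell}, $0\le F_A\le2$. The same lemma shows that $\partial_HF_A$ and $\delta\,\partial_\theta F_A$ are bounded in $L^2(\{H<\frac1{2\delta}\})$. Along a subsequence, $F_A$ and $\partial_HF_A$ converge weakly to $F$ and $F_H$ on bounded sets. The traces on $H=0$ then converge weakly too. Also $\rho\to\rho_0(\theta)=1/\max(\cos^2\theta,\sin^2\theta)$.

\smallskip
{\it Edges.} The corners of $Q$ lie at the angles $\pi/4+j\pi/2$. Away from these angles $J$ is bounded. Since $\mu/A\to0$, (\ref{coord}) gives in the limit
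\begin{equation}
F_\theta=\rho_0F_{HH}. \label{heat}
\end{equation}
The integral of $\rho_0$ over each edge is $2$, and $\kappa$ is the heat kernel at time $2$. On the top and bottom edges, test functions need not vanish at $H=0$, so $F$ satisfies the Neumann condition.

On the left edge $|\theta|<\pi/4$, use $\Phi(-x,y)=e^{-\pi\lambda}\check\Phi(x,y)$. The functions $\Phi(x,y)\pm\Phi(-x,y)$ satisfy the Neumann and the Dirichlet condition on this edge, respectively. Both conditions pass to the limit. Therefore
\[ \hat F(H,\theta)=\begin{cases}F(H,\theta),&H>0,\\ e^{-\pi\lambda}F(-H,\theta+\pi),&H<0,\end{cases} \]
solves (\ref{heat}) for $H\in\mathbb R$ and $|\theta|<\pi/4$.

\smallskip
{\it Corners.} Consider the corner $(0,0)$, at $\theta=\pi/4$. Let $\varphi(H,\theta)$ be smooth, with compact support in $(0,\infty)\times(0,\pi/2)$, and let $\beta=\tan(y/2)^{-\mu/A}$. Then $Av\cdot\nabla\beta=-\mu\beta\cos x$. Testing $L\Phi=\mu\Phi$ against $\varphi\beta$ gives
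\[
\int\beta\,\big(\nabla\Phi\cdot\nabla\varphi+A\Phi\,v\cdot\nabla\varphi\big)=-\int\varphi\,\nabla\Phi\cdot\nabla\beta-\mu\int\Phi\varphi\beta\,(1-\cos x).
\]
On the support of $\varphi$ we have $x,y<\pi/2$ and $xy\asymp\delta$. So $\beta$ is bounded there, $|\nabla\beta|\le C\mu/(Ay)$, and the integral of $y^{-2}$ over the support is at most $C/\delta$. Also $1-\cos x\le2|\nabla\psi|^2\le4/J$. Both terms on the right are thus $O(\mu\delta)=o(\sqrt A)$. The left side equals
\[ \sqrt A\iint\beta\,\big(\rho\,\partial_HF_A\,\varphi_H+A^{-1}\rho^{-1}\partial_\theta F_A\,\varphi_\theta-F_A\varphi_\theta\big)\,dH\,d\theta. \]
Now $\beta$ tends to $\beta_0=1$ for $\theta<\pi/4$, and to $\beta_0=e^{\gamma/2}$ for $\theta>\pi/4$. Hence $\beta_0F$ solves (\ref{heat}) across the corner, for $H>0$. By the quarter turn symmetry of $L$, at every corner angle $\theta_c$ we get
\[ F(H,\theta_c+)=e^{-\gamma/2}F(H,\theta_c-),\qquad H>0. \]

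Put $f=\hat F(\cdot,\frac\pi4-)$. Bounded solutions of the heat equation are determined by their initial data, so $f=\mathcal K\hat F(\cdot,-\frac\pi4+)$. The value $\hat F(\cdot,-\frac\pi4+)$ arises from $f$ through two corners and one horizontal edge. For $H>0$ this is the top edge, entered from $F(H,\frac{5\pi}4-)=e^{\pi\lambda}f(-H)$. For $H<0$ it is the bottom edge, entered from $F(|H|,\frac\pi4-)=f(|H|)$. Thus $\hat F(\cdot,-\frac\pi4+)=e^{-\gamma}\mathcal J_\lambda f$, which is (\ref{limit}) with $\Gamma=\gamma$.

\smallskip
{\it The limit is square integrable and nonzero.} Here $\mu\log\mu\asymp A$ and $E\le C\sqrt A$. By Lemma \ref{corner}(c) and (\ref{Plog}),
\[ \int_{Q\cap\{x<\mu^{-1/2}\}}\phi_+^2\sin^2y\le C\delta. \]
Since $\mu^{-1/2}/\delta\to\infty$ and $\Phi,\check\Phi\le2\phi_+$, it follows that $\hat F\in L^2(\mathbb R\times(-\frac\pi4,\frac\pi4))$. Hence $f\in L^2(\mathbb R)$.

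If $f=0$, then $F=0$. The traces are nonnegative and bounded, so $\phi_+\to0$ in $L^1(\partial Q)$. Lemma \ref{cell}(b) and (\ref{T}) then give $\delta E\to0$. This contradicts Lemma \ref{mean}. \qed

\begin{theo}[Crossover]\label{mid}
If $A\to\infty$ and $r\log A/A\to s\in(0,\infty)$, then
\[ c^*\sim\frac{A}{\log A}\;\mathcal C_2(s),\qquad\mathcal C_2(s)=\inf_{\lambda>0}\frac{s+\Gamma(\lambda)}{\lambda}>0. \]
Moreover, $\mathcal C_2(s)=\pi$ for $s\ge C_0$.
\end{theo}

\pf{Proof} The functions $\mu\log A/A$ are convex and vanish at $0$. So they converge to $\Gamma$ locally uniformly on $(0,\infty)$, and $\Gamma(\lambda)/\lambda$ is positive and nondecreasing. In particular $\mathcal C_2(s)>0$, and $\Gamma$ is unbounded. Small $\lambda$ do not affect the infima, because of the term $s/\lambda$. Thus $I(\lambda_0)\log A/A$ tends to $\inf_{\lambda\le\lambda_0}(s+\Gamma(\lambda))/\lambda$. Apply Lemma \ref{range} and let $\lambda_0\to\infty$. The last claim follows from Theorem \ref{fast}. \qed

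\subsection{Comparison with Earlier Predictions}

\begin{cor}[Uniform Scaling]\label{all}
There is $A_0$ such that, uniformly in $A\ge A_0$ and $r>0$,
\[
c^*\asymp\begin{cases}
A^{1/4}r^{1/2}, & r\le1,\\
A^{1/4}r^{3/4}(\log(1+r))^{-1/4}, & 1\le r\le A/\log A,\\
A/\log(1+A^2/r), & A/\log A\le r\le A^2,\\
r^{1/2}, & r\ge A^2.
\end{cases}
\]
\end{cor}

\pf{Proof} Every sequence $(A,r)$ with $A\to\infty$ has a subsequence to which one of Theorems \ref{slow}, \ref{fast}, \ref{mid} applies, or along which $r/A^2$ is bounded below. In the last case use (\ref{elem}). The function $\mathcal C_1$ is positive and increasing, and its behavior at $0$ and $\infty$ is given by Corollary \ref{expl}. So in each case the ratio of the two sides stays bounded above and below. \qed

Fix a large $r$ and let $A$ increase. The speed is of laminar order until $A$ reaches $\sqrt r$. It then grows linearly, up to a logarithm, until $A$ reaches $r\log r$. After that it follows the $1/4$ law of \cite{ABP}. There is no asymptotic range with the growth $A^{3/4}$ proposed in \cite{ACVV}. The exponent $3/4$ occurs instead in the dependence on $r$, as predicted in \cite{TV}.

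\section{Conclusions}

The leading order of the KPP speed in the cellular flow has been determined for all reaction rates $r=o(A^2)$. The remaining window, $r$ of order $A^2$, is the classical thin front limit \cite{MS}; there we only give the order of the speed. The main step is a quadratic law relating the cell energy $N(\mu)$ to the energy of the corrector, valid uniformly until the reaction time is comparable to the time of passage through a corner.

The proofs use the reflection symmetries of the flow, and they concern propagation along a coordinate axis. Oblique directions, cells without symmetry, and fast reactions of ignition type are not covered and remain for further study.

\end{document}
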